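# Front Velocity and Synchronization Times in Noise-driven Coupled Map Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two replicas of a coupled map lattice driven by the same noise can take very long to synchronize even when the Lyapunov exponent Λ is negative. Simulations suggest that the time is exponential in the size L if the velocity V_F of finite perturbations is positive, and logarithmic if V_F = 0. We prove the first statement for all nondegenerate piecewise smooth interval maps and all couplings 0 < ε < 1. The noise must have a positive density and make a single replica forget its initial condition, as uniform noise of any amplitude σ ≥ 1/2 does. No monotonicity or small parameter is needed. The second statement is false as it stands. For σ = 1/2 the time is either O(log L) or at least of order √L, and the latter occurs for some maps with Λ < 0 and V_F = 0.

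## 1 Introduction

A common noise can bring two copies of a dynamical system onto one trajectory. In low dimension the usual test is the sign of Λ [3]. In a coupled map lattice (CML), finite perturbations may also travel through the system while infinitesimal ones decay. This is the mechanism of stable chaos [4].

Baroni, Livi and Torcini [1] observed it in lattices of interval maps, where adding noise modulo 1 creates discontinuities. From their simulations they proposed that V_F > 0 gives an exponential synchronization time and V_F = 0 a logarithmic one. Later work placed the transition in the directed percolation class [2,5], as expected for damage spreading in general [6]. At the transition point itself, Ref. [2] measured a time L^z with z ≈ 1.55. We know of no proof of the criterion.

The obstacle is that damage is not monotone, since two perturbations can cancel. For monotone particle systems, the theory of Bezuidenhout, Grimmett and Gray [7] turns survival into a comparison with oriented percolation. Without monotonicity, such comparisons have been obtained for extreme parameter values [8]. Birkner, Callegaro and Černý [9] recently assumed such a comparison and deduced a linear spreading speed. Here we start from a positive speed and deduce the comparison.

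The results are the following.

- For Λ < 0, the condition V_F > 0 is equivalent to a finite-size criterion. It is therefore stable under perturbations, and it implies an exponential synchronization time (Theorem 1).
- For σ = 1/2, no synchronization time lies strictly between the orders log L and √L (Theorem 2).
- An explicit family of maps with contracting branches contains both phases. It also contains a map with V_F = 0 whose synchronization time is at least of order √L (Theorem 3).

Our substitute for monotonicity comes from the discontinuities. Wherever the replicas differ, an arbitrarily small change of the noise can send one of them on many different futures while hardly affecting the other. If these futures stay apart, the second replica can follow at most one of them.

## 2 Models and Tools

### The model

We take the model of Ref. [1] for interval maps:

$$\tilde x_i^t=(1-\varepsilon)x_i^t+\tfrac\varepsilon2(x_{i-1}^t+x_{i+1}^t),\qquad x_i^{t+1}=f(\tilde x_i^t)+\eta_i^{t+1}\pmod 1. \tag{1}$$

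We abbreviate this as $x^{t+1}=\Phi(x^t)+\eta^{t+1}$. Here 0 < ε < 1 and $x_i^t\in[0,1)$. The index i runs over ℤ unless a ring of L sites is specified. The point 0 ≡ 1 is called the *cut*.

The map f is C¹, up to the endpoints, on each of finitely many intervals. It may jump at the *breakpoints* between them. The $\eta_i^t$ are independent, with a density ρ on the circle that is bounded above and away from zero. "Amplitude σ" refers to the uniform law on [−σ,σ], reduced modulo 1.

A second replica y receives the same noise. Put $d^t=y^t-x^t$ mod 1, and let $|d_i|$ be the distance from $d_i$ to the nearest integer. For 0 < s ≤ 1, the quantity $\|d\|_s=\sum_i|d_i|^s$ obeys the triangle inequality.

A *start* is a pair $x^0=\zeta+\eta^0$, $y^0=x^0+d^0$ with ζ and $d^0$ deterministic. Let $\mathcal F_t$ contain the randomness before time t. Then $d^t$ is $\mathcal F_t$-measurable, and given $\mathcal F_t$ the pair $(x^t,y^t)$ is again a start. A *seed* is a finitely supported difference. In a *uniform start*, the $x_i^0$ are independent and uniform.

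We use two assumptions.

**(N)** For each h ≠ 0, $f(z+h)-f(z)\notin\mathbb Z$ for almost every z. Moreover $f'(z)\ne f'(z+\varepsilon/2)$ for some z ∈ (0, 1−ε/2), neither point being a breakpoint.

**(M)** Fix n, and let two initial conditions of a single replica agree on [−R,R]. Then the total variation distance between the two laws of $(x_i^t)_{|i|\le n+t}$ tends to zero as R → ∞, uniformly in the initial conditions.

Both interval maps of Ref. [1], the logistic map and the period-3 map, satisfy (N) for every ε.

Condition (M) holds for every f if ρ is within total variation 1/3 of all its translates. To see this, couple the two evolutions optimally at each site, as in disagreement percolation [10]. Disagreements then follow open paths of an oriented site percolation with density 1/3 and three neighbours. The mean number of sites reached in two steps is 67/81 < 1, so long paths are exponentially unlikely. A disagreement needs more than (R−n)/2 steps to enter the cone, and (M) follows.

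For amplitude σ, the largest distance between translates is dist(2σ,ℤ)/2σ. This is at most 1/3 when σ ≥ 3/8. The density is bounded away from zero when σ ≥ 1/2.

### The indicators

With $J^t=\partial x^t/\partial x^0$, we define Λ through the generalized exponents of small order:

$$\Lambda=\inf_{0<s<1}\ \lim_{t\to\infty}\frac1{st}\log\ \sup_\zeta\sum_iE|J^t_{i0}|^s .$$

The limit exists by submultiplicativity, and Λ ≤ log sup|f′|.

The condition Λ < 0 has the expected meaning. It holds if and only if, for some γ > 0, $\max_{|j|\le t}\sum_i|J_{ij}^t|\le e^{-\gamma t}$ with probability tending to one, uniformly in ζ. One direction is Markov's inequality. For the other, cut ℤ into blocks of t sites and take s = K/t, with K and then t large. The ℓ¹ operator norm of each block of $J^t$ then has s-th moment at most 1/6. Each block column has three nonzero blocks, so $\sum_iE|J_{i0}^{nt}|^s\le t2^{-n}$.

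A *Δ-site* is a point (i,t) with $|d_i^t|\ge\Delta$. For a uniform start with a given seed, let F(t) be the largest i ≥ 0 at which a Δ-site has occurred up to time t, or 0 if there is none. Set

$$V_F=\sup_{\text{seeds},\ \Delta>0}\ \limsup_{t\to\infty}\frac{E\,F(t)}t .$$

A threshold is needed because under (N) the exact support of $d^t$ grows at speed 1. The running maximum and the suprema can only increase V_F. They thus weaken the hypothesis V_F > 0 and strengthen the conclusion V_F = 0.

### Small differences

**Lemma 1.** For each t and s ∈ (0,1) there is C with $E\|d^t\|_s\le C\|d^0\|_s$ for all starts. If Λ < 0, there are s, m and δ > 0 such that $E\|d^m\|_s\le\frac12\|d^0\|_s$ whenever all $|d_i^0|<\delta$.

*Proof.* Change one site at a time. Every intermediate pair is a start, so it suffices to treat $d^0=re_0$. Since ρ is bounded, with probability 1 − O(|r|) the finitely many relevant $x_i$ and $\tilde x_i$ stay farther than a large multiple of |r| from the cut and the breakpoints. On this event $d^t=rJ^te_0+o(|r|)$ uniformly. The complement contributes $O(|r|)=o(|r|^s)$. Hence, as r → 0,

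$$E\|d^t\|_s\le|r|^s\Big(\sum_iE|J_{i0}^t|^s+o(1)\Big).$$

For r away from zero the first claim is trivial. If Λ < 0, choose s and t = m so that the sum is at most 1/4. ∎

From now on Λ < 0, and s, m, δ are fixed. A set is *damaged* if it contains a δ-site. An *ancestor* of (i,t) is a δ-site (j,t′) with t′ < t and |j−i| ≤ t−t′.

**Lemma 2.** The following hold for every start.

(a) If km ≤ t, then $E[\,|d_i^t|^s;\ (i,t)\text{ has no ancestor in the previous }km\text{ steps}\,]\le(2km+1)2^{-k}$.

(b) For Δ ≤ δ, with probability at least $1-C_\Delta\|d^0\|_s$ no Δ-site ever occurs and $\|d^t\|_\infty\to0$.

*Proof.* (a) Let $S_l=\sum_{|j-i|\le lm}|d_j^{t-lm}|^s$. Differences at time t−lm outside this interval do not affect $S_{l-1}$, so we may set them to zero. If the interval contains no δ-site, Lemma 1 gives $E(S_{l-1}|\mathcal F_{t-lm})\le S_l/2$. Iterate and use $S_k\le2km+1$.

(b) Let τ be the first multiple of m at which a δ-site occurs. Lemma 1 gives $E\sum_{t\le\tau}\|d^t\|_s\le C\|d^0\|_s$. If the sum is below $\Delta^s$, then τ = ∞ and both claims hold. ∎

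We use (a) in two ways.

- *Ancestor property.* Fix Δ and a region of size polynomial in T. With probability 1 − o(1), uniformly over starts, every Δ-site in it after time √T has an ancestor in the previous √T steps.
- *Alternative for seeds.* Say that the replicas *merge*, x ∼ y, if $\|d^t\|_\infty\to0$. This is an equivalence relation. For a seed, Borel–Cantelli shows that almost surely every Δ-site at a late time t has an ancestor within √t steps. So either the replicas merge, or every late time window [T, T+2√T] contains a δ-site.

Measuring distances in [0,1) instead of on the circle changes nothing. The two distances differ with conditional probability $O(|d_i^t|)$, so (a) covers both up to a constant.

### Jumps at the cut

Extend Φ to $[0,1]^{\mathbb Z}$. Suppose $z_j=0$ and $z_{j\pm1},z_{j\pm2}\in(0,1)$. Suppose also that, for both z and $z+e_j$, the averages at j and j±1 avoid the breakpoints. We then call

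$$g=\Phi(z+e_j)-\Phi(z)$$

a *jump vector* at j. It is supported on {j−1, j, j+1} and depends only on $z_{j-2},\dots,z_{j+2}$.

Varying $z_{j-2}$ changes only the component $f(\tilde z_{j-1}+\varepsilon/2)-f(\tilde z_{j-1})$. By (N), there are therefore $g^*$ and $r_0>0$ such that

$$g^*+re_{-1}\ \text{ is a jump vector at 0 for all } r\in[0,r_0]. \tag{2}$$

A *family* consists of a finite set 𝒥 of sites at mutual distances at least 5, with a jump vector $g_j$ at each. For $u\in\{0,1\}^{\mathcal J}$ put $g_u=\sum_ju_jg_j$. Let U, U′ be independent and uniform in $\{0,1\}^{\mathcal J}$.

**Lemma 3.** Assume (N). Fix a family, γ > 0 and a large R. There are n and p > 0 with the following property. For every start with $|d_0^0|\ge\delta$, the law of $(x^n,y^n)$ is at least p times the law of a pair $(X,\ Z+g_U+e)$, where:

(a) U is independent of (X,Z).

(b) Z is uniform on [−R,R], independently of its other coordinates.

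(c) e is a seed with $E\|e\|_s\le\gamma$, and X−Z is a seed if $d^0$ is. Given X−Z, U and e, the law of Z is a mixture of laws of the form $\zeta+\eta^0$.

*Proof.* First we spread the difference. Represent the $d_i^t$ in [0,1). With positive conditional probability, $x_i^t+d_i^t<1$ throughout any given finite window. On this event $\tilde y_i^t-\tilde x_i^t$ equals the $\mathcal F_t$-measurable number $\tilde d_i^t$. This number is positive if $d^t$ is nonzero at i or at a neighbour, and then (N) gives $d_i^{t+1}\ne0$ almost surely.

Choose n so that with positive probability $d_j^{n-1}\ne0$ for all j ∈ 𝒥. Trajectories almost surely avoid the cut and the breakpoints. Hence $P(\min_{\mathcal J}|d_j^{n-1}|>\delta')$ is lower semicontinuous in the finitely many relevant coordinates of the start. By compactness it is at least some $p_0>0$, for some δ′ > 0, uniformly over our starts.

Condition on $\mathcal F_{n-1}$ and on this event, and omit the time index n−1. Since ρ is bounded below, the law of y dominates a fixed positive multiple of the following law.

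- For j ∈ 𝒥, $y_j$ is uniform on $(0,\gamma_2)$ if $U_j=0$, and on $(1-\gamma_2,1)$ if $U_j=1$.
- The four coordinates nearest to j are uniform within $\gamma_1$ of the values defining $g_j$.
- All other coordinates keep their law.

Let ŷ be y with the coordinates in 𝒥 set to 0, and let $\hat x=\hat y-d$. Both are independent of U. Define

$$e=[\Phi(y)-\Phi(\hat y)-g_U]-[\Phi(x)-\Phi(\hat x)].$$

The first bracket tends to zero with $\gamma_1,\gamma_2$. If $\gamma_2<\delta'$, then $x_j$ and $\hat x_j$ are within $\gamma_2$ of each other and are not separated by the cut. So the second bracket is $O(\gamma_2)$ unless an average of $\hat x$ near 𝒥 lies within $\gamma_2$ of a breakpoint. That has probability $O(\gamma_2/\gamma_1)$. Taking $\gamma_2\ll\gamma_1\ll1$ gives $E\|e\|_s\le\gamma$.

At time n, use the lower bound on ρ again to make $X=x^n$ uniform on [−R,R], independently of everything else. Put $Z=X+\Phi(\hat y)-\Phi(\hat x)$. Then $y^n=Z+g_U+e$. Outside [−R,R] we have $\Phi(x)=\Phi(\hat x)$, so (X,Z) does not depend on U. Properties (b) and (c) follow from the construction. ∎

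For a space-time set Q, let q(Q) be the probability that Q is not damaged in the uniform start with seed $g_U-g_{U'}$. The next lemma replaces monotonicity.

**Lemma 4.** Assume (N) and (M). Given a family and γ > 0, there are n and p > 0 with the following property. For every start with $|d_0^0|\ge\delta$, the law of $(x^n,y^n)$ dominates pν for a probability measure ν such that, counting time from n,

$$P_\nu(Q\text{ contains no }\delta/4\text{-site})\le\sqrt{q(Q)}+\gamma\qquad\text{for every }Q. \tag{3}$$

*Proof.* Take ν from Lemma 3, and evolve X and all the $Z+g_u$ with the same noise. Let S be the set of u whose replica stays at distance less than δ/2 from that of X throughout Q. Two members of S differ by less than δ on Q.

The differences between the replicas $Z+g_u$ are functions of the trajectory of Z in a fixed cone. By (M) and Lemma 3(b), their joint law tends in total variation to that for uniform Z as R → ∞. Since U and U′ are independent of S, Cauchy–Schwarz gives

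$$P(U\in S)^2\le P(U\in S,\ U'\in S)\le q(Q)+o_R(1).$$

By Lemma 2(b), y stays within δ/4 of the replica $Z+g_U$ for ever, except with probability $O(E\|e\|_s)$. Take R large and $E\|e\|_s$ small. ∎

## 3 Synchronization of Replicas

On a ring of L sites, take $x^0$ and $y^0$ independent and uniform. As in Ref. [1], let $\tau_1(\Delta)$ be the first time at which $L^{-1}\sum_i|d_i^t|<\Delta$. Let $\tau^*(\Delta)$ be the last time at which a Δ-site occurs.

**Theorem 1.** Assume (N), (M), Λ < 0 and V_F > 0. There are Δ, c > 0 such that for all large L

$$P\big(\tau_1(\Delta)\le e^{cL}\big)\le e^{-cL}. \tag{4}$$

Both V_F > 0 and (4) persist under small changes of ε, of f in the uniform norm (among piecewise C¹ maps), and of ρ in L¹ (among bounded densities).

**Theorem 2.** Let σ = 1/2 and Λ < 0. There is c > 0 such that exactly one of the following holds.

(i) V_F = 0, and $P(\tau^*(\Delta)>t)\le C_\Delta Le^{-ct}$ for all Δ, all t and all large L.

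(ii) $\limsup_{L}P(\tau^*(\delta)<\gamma\sqrt L)\le e^{-c/\gamma^2}$ for every γ > 0.

**Theorem 3.** Let σ = 1/2 and 0 < ε < 1. There are B, N and 0 < κ ≤ 1/300 such that the maps

$$f_\lambda(z)=\lambda B\,(\lfloor Nz\rfloor/N)^2+\kappa z^2,\qquad 0\le\lambda\le1,$$

all have Λ ≤ −log 150 and behave as follows. Case (i) holds at λ = 0. At λ = 1 we have V_F > 0 and (4). For some λ ∈ (0,1), V_F = 0 and case (ii) holds.

We use τ* for the logarithmic law because in case (i) the time $\tau_1(\Delta)$ stays bounded as L → ∞ at fixed Δ. By Lemma 2(b), the same dichotomy holds for $\tau_1(L^{-1-2/s})$.

Sections 3.1–3.3 prove Theorem 1 and use its hypotheses. Note that V_F > 0 forces some seed to have a positive probability of not merging.

### 3.1 Families that almost never merge

Let ψ(d) be the probability of merging for the uniform start with seed d.

**Lemma 5.** There are families with $E\psi(g_U-g_{U'})$ arbitrarily small. Also, Eψ(d) → 0 as n → ∞ when d is uniform on the sites of [−n,n] and zero elsewhere.

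*Proof.* For uniform x, $\psi(d-d')=P(x+d\sim x+d')$. Since ∼ is an equivalence relation, ψ is positive definite. By Lemma 2(b) it is continuous on each finite-dimensional torus. The theorems of Herglotz and Kolmogorov give

$$\psi(d)=\int e^{2\pi i\langle\chi,d\rangle}\,\mu(d\chi),$$

where μ is a shift-invariant probability measure on $\mathbb Z^{\mathbb Z}$. Put $\mu_0=\mu(\{0\})$. The averages in the second claim converge to $\mu_0$.

*Step 1: families approach $\mu_0$.* We have

$$E\psi(g_U-g_{U'})=\int\prod_{j\in\mathcal J}\cos^2(\pi\langle\chi,g_j\rangle)\,\mu(d\chi).$$

Choose a random infinite family as follows. Mark sites independently with probability 1/2, and keep the marked sites with no other mark within distance 4. At each kept site use a translate of (2), with an independent uniform r.

By Poincaré recurrence, μ-almost every χ ≠ 0 takes some nonzero value at infinitely many sites i. For each such i there is a probability, bounded below, that i+1 ∈ 𝒥 and its factor is bounded away from 1. These events are independent for distant i. So the infinite product vanishes almost surely. By dominated convergence, suitable finite families have $E\psi(g_U-g_{U'})$ arbitrarily close to $\mu_0$.

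It remains to prove $\mu_0=0$. Suppose $\mu_0>0$, and put $k=\lfloor1/\mu_0\rfloor$.

*Step 2: there are at most k classes.* This step is analogous to Le Jan's result on the atoms of sample measures [11]. For a law λ on seeds with a common finite support, put $m_\lambda(x)=\lambda\{e:x+e\sim x\}$. It depends on x and on the noise. Bounding one class by the sum of squares over all classes gives

$$E(m_\lambda-m_{\lambda'})^2\le\iint\psi(e-e')\,d(\lambda-\lambda')(e)\,d(\lambda-\lambda')(e')=\int|\hat\lambda-\hat\lambda'|^2d\mu .$$

For the uniform laws $\lambda_n$ on [−n,n], the variables $m_{\lambda_n}$ therefore converge in L². Shifted windows give the same limit, so the limit is shift invariant. By ergodicity it is constant, and its value is $\mu_0$. Consequently

$$E(m_\lambda-\mu_0)^2\le\int|\hat\lambda|^2d\mu-\mu_0. \tag{5}$$

Fix seeds $e^{(0)},\dots,e^{(k)}$. If no two of the $x+e^{(i)}$ merge, then $\sum_im_{\lambda_n}(x+e^{(i)})\le1$ for large n. But this sum tends in probability to $(k+1)\mu_0>1$. So almost surely two of them merge.

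The same is true for $x=\zeta+\eta^0$. Indeed, replace x outside [−R,R] by uniform variables. The resulting law is absolutely continuous with respect to the uniform one, so the exceptional event is null for it. By (M), the replacement changes its probability by $o_R(1)$.

*Step 3: every seed would merge.* Let $M_u$ be the fraction of u′ with $x+g_{u'}\sim x+g_u$. By (5),

$$E(M_u-\mu_0)^2\le E\psi(g_U-g_{U'})-\mu_0 .$$

Choose $\beta\le\mu_0/2$ with $(1-\beta)/(\mu_0+\beta)>k-1$. By Step 1 there is a family for which, with probability at least 3/4, a fraction at least 1−β of the u satisfy $|M_u-\mu_0|\le\beta$. On this event the family contains k classes, each of mass at least $\mu_0/2$.

Apply Lemma 3 to this family and to a start whose difference is a seed containing a δ-site. By (M), for large R the replicas $Z+g_u$ contain k such classes with probability at least 1/2. By Step 2, X then merges with one of them. Since U is independent, $P(X\sim Z+g_U)\ge\mu_0/4$. Lemma 2(b), with γ small, gives $P(x\sim y)\ge p\mu_0/8$.

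Thus, for any seed, $P(x\sim y\,|\,\mathcal F_t)\ge p\mu_0/8$ at every time with a δ-site. If the replicas do not merge, such times recur for ever. Yet by Lévy's zero-one law the conditional probability then tends to zero. So every seed merges almost surely, a contradiction. ∎

### 3.2 From a positive speed to a finite-size criterion

Let Q, Q′ be compact subsets of ℝ×(0,∞), and let 𝒯 be an unbounded set of scales. Write Q ⇒ Q′, *with error β along 𝒯*, if every neighbourhood O′ of Q′ admits a neighbourhood O of Q with

$$\limsup_{T\in\mathcal T,\ T\to\infty}\ \sup_{\rm starts}P(TO\text{ is damaged and }TO'\text{ is not})\le\beta .$$

Here TO denotes the dilated set. Without qualification, the error is zero and all scales are allowed.

Errors add under composition and finite unions. The relation is preserved by reflection, by spatial translation, and by dilation if 𝒯 is rescaled. By compactness, Q ⇒ Q′ holds if {z} ⇒ Q′ for each z ∈ Q.

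Call a speed v ∈ [−1,0] *sustained* if $\{(a,t)\}\Rightarrow[a+vh,\,a+h]\times\{t+h\}$ for all a and all t, h > 0.

**Lemma 6.** The speed −1 is sustained.

*Proof.* We may take a = 0 and h = 1. Given O′, let $O_1$ be a small box centred at (0,t), and let O be the concentric box of half its size. Fix γ > 0 and a family with $E\psi(g_U-g_{U'})\le\gamma^2$.

Apply Lemma 4 at a δ-site in $TO_1$. Let Q be the slice of the light cone of the planted family that begins at time T(t+1) and lasts 4√T steps. If $O_1$ is small, Q lies well inside TO′. The alternative for seeds gives $q(Q)\le\gamma^2+o(1)$, so the right side of (3) is at most 3γ.

By Markov's inequality, with conditional probability at least p/2 the pair reached n steps later is *good*. This means that, from it, Q lacks a δ/4-site with probability at most 6γ.

Fix K. If TO is damaged, the ancestor property shows that, up to probability o(1), $TO_1$ contains δ-sites at K times more than n apart. Make an attempt at the first δ-site in $TO_1$, another at the first one more than n steps later, and so on. The probability that K attempts are made and none gives a good pair is at most $(1-p/2)^K$. After the first good pair, Q contains a δ/4-site except with probability 6γ, and this site has an ancestor in TO′.

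The error is at most $(1-p/2)^K+6\gamma$. The box O does not depend on K or γ. Let K → ∞ and then γ → 0. ∎

Call a compact set $G\subset\{(a,t):|a|\le t\le1\}$ *accessible* along 𝒯, with constant c > 0, if the following holds. For every neighbourhood O of G and all large T ∈ 𝒯, each start with $|d_0^0|\ge\delta$ damages TO with probability at least c.

**Lemma 7.** The set $G_0=[0,1]\times\{1\}$ is accessible along all scales. For some $v_0>0$, the set $G_1=\{v_0\le a\le t\le1\}$ is accessible along an unbounded set of integers.

*Proof.* Call a seed *slow* if F(t)/t → 0 in probability for every threshold. By the triangle inequality and the invariance of the uniform law, slow seeds form a shift-invariant group. If all vectors in (2) were slow, this group would contain $re_{-1}$ for small r, and hence every seed. That contradicts V_F > 0. So some jump vector g is not slow.

There are then $v_0,c_1>0$, a threshold and arbitrarily large T with $P(F(T)\ge v_0T)\ge 2c_1$. By the ancestor property, g damages the T-dilate of any given neighbourhood of $G_1$ with probability at least $c_1$, for these T large.

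The seed g also fails to merge with some probability θ > 0. So for all large T it has a δ-site in the time window [T, T+2√T] with probability at least θ/2. Either g or its mirror image, which is also a jump vector, has such a site at a nonnegative position with probability at least θ/4.

In each case, the family consisting of this one vector has $q(Q)\le1-c_2$ for the relevant region Q, with $c_2>0$ independent of the neighbourhood and of T. Lemma 4 with small γ, followed by the ancestor property, proves accessibility. ∎

**Lemma 8.** Let v be sustained, and let G be accessible along 𝒯 with constant c. Suppose $a+v(2-t)\ge2v+b$ on G, where b > 0. Then for all $a_1\le a_2$, t > 0 and integers M ≥ 1,

$$[a_1,a_2]\times\{t\}\Rightarrow[a_1+2vM+bcM/2,\ a_2+2M]\times\{t+2M\}$$

with error $e^{-cM/8}$ along 𝒯.

*Proof.* For 0 ≤ l ≤ k ≤ M put

$$I_{k,l}=[a_1+2vk+bl,\ a_2+2k]\times\{t+2k\}.$$

Since v is sustained, $I_{k,l}\Rightarrow I_{k+1,l}$ and $I_{k,l}+G\Rightarrow I_{k+1,l+1}$.

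Working backwards from k = M, choose neighbourhoods $O_{k,l}$ of $I_{k,l}$ and $O_G$ of G for which these implications hold with probability 1 − o(1). Let each extend less than 1/4 in time beyond its set. For l ≥ cM/2, take $O_{M,l}$ inside the prescribed neighbourhood of the target.

Set $l_0=0$. Let $l_{k+1}=l_k+1$ if $TO_{k,l_k}$ is not damaged or if $T(O_{k,l_k}+O_G)$ is damaged. Otherwise let $l_{k+1}=l_k$.

The value $l_k$ is known before the time window of $TO_{k,l_k}$ begins. Restarting at the first δ-site in that set shows that each increment occurs with conditional probability at least c. Chernoff's bound gives $P(l_M<cM/2)\le e^{-cM/8}$. Up to probability o(1), damage in $TO_{0,0}$ implies damage in every $TO_{k,l_k}$, by induction. ∎

We apply this lemma twice.

*First application: the speed 0 is sustained.* Let v < 0 be sustained, and use $G_0$ with b = |v|. Lemma 6 carries a small closed box around (a,t) into a short interval at a slightly later time. Apply Lemma 8 to this interval, after dilation by h/2M. This gives the speed v(1−c/4) with error $e^{-cM/8}$. The box does not depend on M, so v(1−c/4) is sustained. Iterating from −1 gives sustained speeds tending to 0. Hence 0 is sustained.

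*Second application: a positive speed.* Use v = 0, $G_1$ and $b=v_0$. With $\alpha=v_0c/4$, dilation by 1/2M gives

$$[a_1,a_2]\times\{t\}\Rightarrow[a_1+\alpha,\ a_2+1]\times\{t+1\}$$

with error $e^{-cM/8}$ along 2M𝒯. Apply this to [−r,0], and its mirror image to [0,r]. In one time unit, [−r,r] is carried into [−r′,r′] with r′ = max(1, r−α), with error $2e^{-cM/8}$.

Define

$$W=[-12,12]\times[1,2],\qquad W'=[-2,2]\times[H+1,H+2].$$

Lemma 6 gives $W\Rightarrow[-14,14]\times\{5/2\}$. Fix an integer H ≥ 3 + 13/α. After H−1 further steps we reach $[-1,1]\times\{H+3/2\}$, which is in the interior of W′. The total error is at most $2He^{-cM/8}$, and H does not depend on M.

Thus for every β > 0 there are arbitrarily large integers ℓ such that, with $\delta_0=\delta/4$,

$$\sup_{\rm starts}P\Big(\max_{\ell W}|d|\ge\delta_0,\ \max_{\ell W'}|d|\le\delta_0\Big)<\beta. \tag{C1}$$

The ancestor property has been used here to pass from $\delta_0$-sites to δ-sites.

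For independent uniform $x^0,y^0$ and all large ℓ, we also have

$$P\Big(\max_{\ell W}|d|\le\delta_0\Big)<\beta. \tag{C2}$$

To prove this, obtain y′ by resampling $y^0$ on [−n,n]. By Cauchy–Schwarz, the square of the probability in (C2) is at most the probability that y and y′ both stay within $\delta_0$ of x on ℓW. In that event the pair (y,y′) does not damage ℓW. By Lemma 5 and the alternative for seeds, this is unlikely when n and then ℓ are large.

### 3.3 Exponential times

Together with (C1) and (C2), the following lemma proves Theorem 1.

**Lemma 9.** For each integer H ≥ 3 there is β(H) > 0 with the following property. Consider any piecewise C¹ map and any bounded noise density. If (C1) and (C2) hold with β = β(H), for some ℓ and $\delta_0$, then V_F > 0 and (4) holds. Moreover, (C1) and (C2) persist under the perturbations listed in Theorem 1.

*Proof.* *Persistence.* Both events are closed conditions on finitely many differences. Suppose that maps converge uniformly and that couplings and starts converge. Then these differences converge almost surely, because the limiting trajectories avoid the cut and the breakpoints. The relevant starts form a compact set, so the left sides of (C1) and (C2) are upper semicontinuous. A small L¹ change of ρ changes them uniformly little.

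*Blocks.* Choose centres $c_j$ with spacings between 4ℓ and 5ℓ. On the ring take an even number 2K of them.

Call the block (j,n) *wet* if $\ell W+(c_j,nH\ell)$ contains a $\delta_0$-site. Call it *closed* if it is wet but $\ell W'+(c_j,nH\ell)$ contains no such site. In row 0, also call it closed if it is not wet. A wet block that is not closed makes (j′,n+1) wet for |j′−j| ≤ 2.

Given $\mathcal F_{nH\ell}$, a block in row n ≥ 1 is closed with probability at most β. In row 0 the probability is at most 2β. A block involves only sites within (H+14)ℓ of its centre, and its state is decided before row n+2 begins.

From any set S of blocks we can select at least |S|/D blocks that lie in rows of one parity and are far apart within each row. Here D depends only on H. Hence

$$P(\text{all blocks of }S\text{ are closed})\le\beta_1^{|S|},\qquad\beta_1=(2\beta)^{1/D}.$$

Choose β(H) so that $\beta_1=10^{-16}$.

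*Contours.* We use the contour argument for oriented percolation [12, §10]. Keep the blocks with j+n even, with steps (j,n) → (j±1,n+1). Draw a diamond around each block that can be reached from the initial blocks by steps out of non-closed blocks.

If the reached set is finite, it is bounded by a contour. At least half of the contour's edges face upwards, and each such edge belongs to a closed block. A contour with r edges thus specifies at least r/4 closed blocks. There are at most $4\cdot3^r$ contours of length r through a given point.

*The velocity.* On ℤ, take a seed uniform on [−14ℓ,14ℓ]. Start from block (0,0) and use the isomorphic lattice with steps j → j+1 and j → j+2. The sum over contours is less than 1. So with positive probability there is an infinite path of wet blocks moving linearly to the right. Hence V_F > 0.

*The ring.* Start from all of row 0. Suppose that at most K/4 of the K retained blocks in row n ≥ 1 are wet. Declare these blocks closed too. Then row n+1 is not reached, so a contour winds around the ring and has r ≥ 2K edges. At least r/4 − K/4 ≥ r/8 of its specified blocks are truly closed. Therefore

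$$P(\text{row }n\text{ has at most }K/4\text{ wet blocks})\le CnK\sum_{r\ge2K}6^r\beta_1^{r/8}\le CnKe^{-K}.$$

Now suppose $L^{-1}\sum_i|d_i^t|<\Delta$, and let n ≥ 1 be the first row with nHℓ ≥ t. Fix a small Δ′. If Δ is small enough, all but K/8 blocks of this row have $|d_i^t|\le\Delta'$ within distance (H+14)ℓ of their centres.

By Lemma 1, each of these is wet with conditional probability at most β, once Δ′ is small. Distant blocks are conditionally independent. So more than K/4 blocks are wet with conditional probability at most $2^K\beta_1^{K/8}\le e^{-K}$.

The two estimates give

$$P\Big(L^{-1}\sum_i|d_i^t|<\Delta\Big)\le C(t+1)Le^{-K}.$$

Since K ≥ L/10ℓ, summing over $t\le e^{cL}$ proves (4). ∎

For the two interval maps of Ref. [1] there is a matching bound $E\tau_1\le e^{CL}$. Represent each $d_i$ in (−1/2,1/2].

For the logistic map, put every $x_i$ within γ of $(1-d_i)/2$. Then y ≈ 1−x, and the symmetry f(1−z) = f(z) makes the next difference O(γ). This has probability at least $(c\gamma)^L$.

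The period-3 map has slope 0.1 on an interval longer than 1/2. With probability at least $c^L$, both replicas lie entirely in that interval, and $\|d\|_\infty$ shrinks tenfold. A number of such steps depending only on Δ suffices.

### 3.4 The logarithmic phase

*Proof of Theorem 2.* We show that sufficiently fast decay is automatically exponential, in the spirit of Ref. [13]. Define

$$\pi(t)=\sup_{\rm starts}E|d_0^t|^s,\qquad\Gamma(t)=\sup\frac{E\|d^t\|_s}{\|d^0\|_s},$$

where the second supremum is over starts with a single-site seed. The function π is nonincreasing. By the triangle inequality, Γ bounds the same ratio for all seeds, so it is submultiplicative.

Treating amplitudes above and below δ separately gives

$$\Gamma(km)\le\max\big\{\delta^{-s}(2km+1)\pi(km),\ \tfrac12\Gamma((k-1)m)\big\}.$$

In particular $\Gamma(km)\le\delta^{-s}(2km+1)$. Iterating from 2k down to k yields

$$\Gamma(2km)\le\delta^{-s}\max\{(4km+1)\pi(km),\ 2^{-k}(2km+1)\}.$$

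Choose $k_0$ so that the second term contributes less than 1 for all $k\ge k_0$. Consider the condition

$$(4km+1)\,\pi(km)<\delta^s\quad\text{for some }k\ge k_0. \tag{6}$$

If (6) holds, then Γ(2km) < 1. Seeds then merge almost surely, so V_F = 0. The estimate is local and applies on large rings, where it gives $E\|d^t\|_s\le CLe^{-ct}$. Case (i) follows by summing Markov's inequality over time.

If (6) fails, then π(t) ≥ c/t for all large multiples t of m. At σ = 1/2, both replicas of any start are uniform. Compare each with a third, independent uniform replica. The triangle inequality shows that an independent uniform pair has $E|d_0^t|^s\ge\pi(t)/2$.

By Lemma 2(a), such a pair damages [−t,t]×[t/2,t] with probability at least c′/t. Translates of this event by multiples of 5t are independent. Therefore

$$P(\tau^*(\delta)<t/2)\le(1-c'/t)^{\lfloor L/5t\rfloor}.$$

Taking t close to 2γ√L gives (ii). The two cases clearly exclude each other. ∎

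### 3.5 Vanishing velocity without a logarithmic time

*Proof of Theorem 3.* We first verify (C1) and (C2) for f(z) = Bz² with B large, taking ℓ = 1 and H = 12.

Let $w_i=y_i-x_i$ be the real difference, and put $h_i=\tilde y_i-\tilde x_i$. Then $d_i^{t+1}=Bh_i^t(2\tilde x_i^t+h_i^t)$ mod 1. Fix $\mathcal F_t$ and all coordinates except the uniform variable $x_{i-1}^t$. Its range splits into two intervals on which $h_i^t$ is constant. On each of them $d_i^{t+1}$ is affine, with slope $B\varepsilon h_i^t$. So for any arc I determined by the fixed variables,

$$P\big(d_i^{t+1}\in I,\ |h_i^t|\ge h\big)\le2|I|\Big(1+\frac2{B\varepsilon h}\Big). \tag{7}$$

Let t ≥ 1. If $|d_0^t|\ge\delta_0$, then $|h_0^{t-1}|\ge\delta_0/2B$. Next,

$$h_1^t=\tfrac\varepsilon2w_0^t+(1-\varepsilon)w_1^t+\tfrac\varepsilon2w_2^t .$$

The differences $d_1^t,d_2^t$ do not depend on $x_{-1}^{t-1}$, and they leave at most two possible values for each of $w_1^t,w_2^t$. Thus $|h_1^t|<B^{-1/2}$ forces $d_0^t$ into one of four arcs of length $4B^{-1/2}/\varepsilon$. By (7), the probability that $|d_0^t|\ge\delta_0$ and $|h_1^t|<B^{-1/2}$ tends to zero as B → ∞.

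A second use of (7), with $h=B^{-1/2}$, gives for large B

$$P\big(|d_0^t|\ge\delta_0,\ |d_1^{t+1}|\le\delta_0\big)\le6\delta_0 .$$

The mirror estimate holds too. Every point of W is joined to W′ by diagonal steps, and at most 600 different steps are involved. So the left side of (C1) is at most $3600\,\delta_0$.

For independent uniform replicas, $h_0^0$ has a bounded density. Hence (7) bounds the left side of (C2) by $6\delta_0$ for large B. Choose $\delta_0$ small and then B large.

As N → ∞ and κ → 0, the map $f_1$ converges uniformly to Bz². By Lemma 9, it has V_F > 0 and satisfies (4) for suitable N and κ ≤ 1/300.

Every $f_\lambda$ satisfies (N) and has $|f_\lambda'|\le2\kappa\le1/150$. The breakpoints do not depend on λ, and $3\sqrt{2\kappa}<1/4$. So Lemma 1 holds with s = 1/2, m = 1 and one δ for all λ.

At λ = 0, we have $E|w_i|\le2E|d_i|$, where $|w_i|$ is the ordinary absolute value. This gives $\pi(t)\le(4\kappa)^{t/2}$, so (6) holds.

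The set of λ satisfying (6) is open in [0,1], because π(t) is upper semicontinuous by the argument in Lemma 9. The set of λ with V_F > 0 is open by Theorem 1. The two sets are disjoint and nonempty, so they cannot cover [0,1]. At a value of λ outside both, V_F = 0 and case (ii) holds. ∎

### 3.6 Final remarks

Some nondegeneracy is necessary in Theorem 1. Take ε = 1/2 and f(z) = ⌊8z⌋/2. After one step all differences lie in {0,1/2}, and they obey $d_i^{t+1}=d_{i-1}^t+d_{i+1}^t$ mod 1. Thus Λ = −∞ and V_F = 1. Yet on a ring with $L=2^k$ the replicas coincide after L/2+1 steps.

Theorem 1 does not cover uniform noise with σ < 1/2, whose density vanishes on an arc. This includes the transition near σ = 0.4 reported in Refs. [1,2]. It does cover every σ ≥ 3/8 once an arbitrarily small fully uniform component is mixed into the noise. We have not shown that V_F = 0 excludes survival of damage or an exponential time, and the exponent 1/2 in Theorem 2 is only a lower bound.
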